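\documentclass[11pt]{amsart}
\usepackage{amssymb,latexsym,amsfonts}

\newcommand{\tensor}{\otimes}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\ses}[3]{0\rightarrow#1\rightarrow#2\rightarrow#3\rightarrow0}
\newcommand{\I}{{\mathcal I}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\T}{{\mathcal T}}
\newcommand{\m}{{\mathfrak m}}
\newcommand{\oR}{\overline{R}}
\newcommand{\oV}{\overline{V}}
\renewcommand{\O}{{\mathcal O}}
\renewcommand{\P}{{\mathbb{P}}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{notterm}[thm]{Notation and Terminology}

\begin{document}

\title[Products of syzygies of secant varieties]{Products of syzygies and infinite resolutions over the secant varieties to a smooth curve}
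\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $\Sigma_k$, $k\geq1$, be the $k$-th secant variety to a linearly normal smooth curve of genus $g\geq1$ and degree at least $3g+2k+1$. We prove that the last row of the Betti table of $\Sigma_k$ is spanned by products of two linear syzygies, and we deduce a closed formula for the Betti numbers of the residue field over its coordinate ring. In degree at least $13g+4k+3$, every finitely generated graded module over this ring has a rational Poincar\'e series. The first two results also hold for sufficiently positive embeddings of rational surfaces other than the plane.
\end{abstract}

\maketitle

\section{Introduction}

The ground field $\Bbbk$ is algebraically closed of characteristic zero. For a smooth nondegenerate variety $X\subset\P^r$, let $\Sigma_k$ be the closure of the union of the $k$-planes spanned by $k+1$ points of $X$. Write $R=S/I$ for the homogeneous coordinate ring of $\Sigma_k$, write $e$ for its codimension, and put $\beta_{p,q}=\dim\Tor_p^S(R,\Bbbk)_{p+q}$. Thus $p$ indexes the columns and $q$ the rows of the Betti table.

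For curves of large degree, much is now known about the resolution of $R$ over the polynomial ring $S$. Sidman and Vermeire \cite{sidver} conjectured an analogue for $\Sigma_k$ of Green's theorem on property $N_p$. It was proved for elliptic curves in \cite{vBH}, \cite{fisher}, for $k=1$ in \cite{sidver}, \cite{vermeire}, and in general by Ein, Niu and Park:

\begin{thm}[\cite{enp}, \cite{enp2}]\label{enp}
Let $C\subset\P^r$ be a linearly normal smooth curve of genus $g\geq1$ and degree $d\geq 2g+2k+1+p$, with $p\geq0$. Then $e=d-g-2k-1$, and
\begin{enumerate}
\item $R$ is Cohen-Macaulay of regularity $2k+2$;
\item $\beta_{e,2k+2}=\binom{g+k}{k+1}$;
\item $\beta_{i,q}=0$ for $i\leq p$ and $q\geq k+2$.\qed
\end{enumerate}
\end{thm}

Since then, Choe, Kwak and Park \cite{ckp} have found the shape of the whole Betti table in large degree. Agostini and Park \cite{ap} have obtained the determinantal presentations predicted in \cite{eks}, and Choi, Lacini, Park and Sheridan \cite{clps} have extended much of the theory to surfaces.

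The theory of the curve itself has a second half. In degree at least $2g+2$ its coordinate ring is Koszul (\cite{butler}, \cite{pol}), and this determines the Betti numbers in the infinite resolution of $\Bbbk$ over the ring. We know of no counterpart for secant varieties beyond the Golod and Gorenstein cases that arise in genus $0$ and $1$. The purpose of this paper is to supply one.

\begin{remark}
The Poincar\'e series of a finitely generated graded $R$-module $M$ is
$$P^R_M(s,t)=\sum_{i,j}\dim\Tor_i^R(M,\Bbbk)_j\,s^jt^i.$$
For $k\geq1$ there are no quadrics in $I$, so $R$ is not Koszul. In general $P^R_{\Bbbk}$ depends on the products and Massey products of syzygies as well as on their number, and it need not be a rational function \cite{anick}. A ring is \emph{Golod} if all of these operations vanish. This is the case for secant varieties to rational normal curves, whose ideals have linear resolutions.
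\end{remark}

Suppose that $g,k\geq1$ and $d\geq 3g+2k+1$. The only products that the grading allows are those of two syzygies in row $k+1$, and we show that they span all of row $2k+2$. We then obtain
\begin{equation}\label{formula}
P^R_{\Bbbk}(s,t)=\frac{(1+st)^{r+1}}{\Delta(s,t)},
\end{equation}
where
$$\Delta(s,t)=1-\sum_{q=k+1}^{2k+1}\sum_p\beta_{p,q}\,s^{p+q}t^{p+1}+\sum_p\beta_{p,2k+2}\,s^{p+2k+2}t^{p+2}.$$
If $d\geq 13g+4k+3$, then $\Delta(1,t)$ is a common denominator for the series $P_M^R(1,t)$ of all finitely generated graded modules (Theorem~\ref{forcurves}). No generality is assumed of the curve or of the embedding. The statement on products and formula (\ref{formula}) hold as well for the secant varieties to any rational surface other than $\P^2$, in a sufficiently positive embedding (Theorem~\ref{forsurfaces}). For curves we do not settle the range $2g+2k+1\leq d\leq 3g+2k$; see Remark~\ref{limits}.

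The geometric point is that, near a general point, $\Sigma_k$ is the transverse intersection of just two determinantal varieties with Eagon-Northcott resolutions. Their global intersection may have other components, but these do no harm, because the canonical module of $R$ is torsion free. From now on we fix $k\geq1$, put $n=k+1$, and abbreviate $\Sigma_k$ to $\Sigma$. The embedding is given by a line bundle $L$, so that $V=H^0(X,L)$ and $S=\Sym V$.

\section{Preliminaries}

\begin{notterm}\label{notation}
Let $K(R)=\wedge^{\bullet}V\tensor R$ be the Koszul complex. It is a differential graded algebra with homology $H=\Tor^S(R,\Bbbk)$. We write $H^q_p=\Tor^S_p(R,\Bbbk)_{p+q}$ and $H^q=\bigoplus_pH^q_p$; both indices are additive under multiplication. Call $\Sigma$ \emph{short} if $R$ is Cohen-Macaulay of regularity at most $2n$. For short $\Sigma$ we use the following.
\begin{itemize}
\item A form of degree at most $n$ vanishing on $\Sigma$ is zero, since its polarization vanishes on all tuples of points of $X$. Hence
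$$H=\Bbbk\oplus H^n\oplus\cdots\oplus H^{2n},$$
and the only possible product in positive degrees is $H^n\tensor H^n\rightarrow H^{2n}$.
\item Contraction $\iota_v$ by $v\in V^*$ is a derivation of $K(R)$ which anticommutes with the differential. It induces a derivation of $H$ carrying $H^q_p$ to $H^q_{p-1}$. A point of $X$ defines such a $v$, up to a scalar.
\item Let $\oR$ and $\oV$ be the quotients of $R$ and $V$ by a maximal regular sequence of linear forms, so that $\dim\oV=e$ and $\oR_q=0$ for $q>2n$. Put $K=\wedge^{\bullet}\oV\tensor\oR$ and $K^q=\wedge^{\bullet}\oV\tensor\oR_q$. The map $K(R)\rightarrow K$ is a quasi-isomorphism of algebras and commutes with $\iota_v$ for $v\in\oV^*$.
\end{itemize}
\end{notterm}

The last row is controlled by its last entry:

\begin{lemma}\label{corner}
If $\Sigma$ is short, then $H^{2n}_{e-i}$ is spanned by the subspaces $\iota_{v_1}\cdots\iota_{v_i}H^{2n}_e$ with $v_1,\ldots,v_i\in X$, and $\dim H^{2n}_{e-i}\leq\binom{e}{i}\dim H^{2n}_e$.
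\end{lemma}

\begin{proof}
Every element of $K^{2n}$ is a cycle. So $H^{2n}_{e-i}$ is a quotient of $\wedge^{e-i}\oV\tensor\oR_{2n}$, with equality for $i=0$. Now $\wedge^{e-i}\oV$ is spanned by contractions of $\wedge^e\oV$, and the points of $X$ span $V^*$.
\end{proof}

Next we see that there are no higher operations to take into account.

\begin{prop}\label{formal}
If $\Sigma$ is short, then $K$ is quasi-isomorphic, as a differential graded algebra, to $H$ with the zero differential. Consequently
$$P^R_{\Bbbk}(s,t)=(1+st)^{r+1}\sum_it^i\,\tau_i(s,t),$$
where $\tau_i$ is the Hilbert series of $\Tor^H_i(\Bbbk,\Bbbk)$ for the bigrading in which $H^q_p$ is counted by $s^{p+q}t^p$.
\end{prop}

\begin{proof}
All choices below are bihomogeneous. Choose a space of cycles $Z\subset K^n$ mapping isomorphically to $H^n$, and a complement $U$ to $\partial K^n$ in $K^{n+1}$. Since $2n\geq n+2$, the subcomplex
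$$K'=\Bbbk\oplus Z\oplus U\oplus K^{n+2}\oplus\cdots\oplus K^{2n}$$
is a subalgebra. By construction $K'\subset K$ is a quasi-isomorphism. Let $\pi:K'\rightarrow H$ be any linear map sending each cycle to its class. It is a quasi-isomorphism of complexes. It respects the product of two elements of $Z$, as these are cycles. Every other product of elements of positive degree vanishes both in $K'$ and in $H$. Thus $\pi$ is a homomorphism of algebras.

The rest is standard (cf. \cite{avhopf}). By the theorem of Gulliksen and Schoeller \cite[6.3.5]{avramov}, the acyclic closure of $\Bbbk$ over $\oR$ is a minimal resolution. It is obtained from $K$ by freely adjoining variables, so it is also a minimal resolution of $\Bbbk$ over $K$. Hence $P^{\oR}_{\Bbbk}$ is $(1+st)^e$ times the Hilbert series of $\Tor^K(\Bbbk,\Bbbk)$. The latter is unchanged by quasi-isomorphisms, so it equals $\sum t^i\tau_i$. Finally, dividing by a regular linear form divides the Poincar\'e series of $\Bbbk$ by $1+st$ \cite[3.3.5]{avramov}.
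\end{proof}

\begin{notterm}\label{matrices}
Let $D\subset X$ be a set of $n$ distinct points. A \emph{matrix through $D$} consists of a line bundle $A$ and subspaces
$$U\subset H^0(A),\qquad W\subset H^0(L\tensor A^{-1})$$
of dimensions $n+1$ and $n+c$, with $c\geq1$, on each of which $D$ imposes independent conditions. Multiplication $U\tensor W\rightarrow V$ is a matrix of linear forms. Let $I(U,W)$ be its ideal of maximal minors. If $u$ spans $U(-D)$, we call the $c$-dimensional space
$$N=u\cdot W(-D)\subset V$$
the \emph{conormal space} of the matrix. Two matrices through the same $D$ are \emph{complementary} if $N_1\cap N_2=0$ and $c_1+c_2=e$.
\end{notterm}

\begin{lemma}\label{det}
Let $(U,W)$ be a matrix through $D$, and let $z\in V^*$ be a sum of nonzero representatives of the points of $D$. Then:
\begin{enumerate}
\item $I(U,W)\subset I$, and the minimal resolution of $S/I(U,W)$ has length $c$, with $p$-th term generated in degree $p+n$ for $1\leq p\leq c$.
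\item In the local ring of the affine space $V^*$ at $z$, the ideal $I(U,W)$ is generated by $c$ functions whose differentials span $N$.
\end{enumerate}
\end{lemma}

\begin{proof}
The matrix has rank at most one on $X$, and so rank at most $n$ on $\Sigma$. It is $1$-generic because $X$ is integral. Its maximal minors therefore have the expected codimension $c$ \cite{eisenbud} and are resolved by the Eagon-Northcott complex. This is (1).

At $z$ the matrix has rank $n$, with left kernel $\Bbbk u$ and right kernel $W(-D)$. In suitable bases its value is an $n\times n$ identity block bordered by zeros. Near $z$ the ideal is generated by the $c$ entries of the Schur complement of this block. Their linear parts are the forms $uw$, with $w$ running through a basis of $W(-D)$.
\end{proof}

\section{Main Results}

We show that a complementary pair of matrices generates the last row (Proposition~\ref{product}) and that this gives the resolution of $\Bbbk$ (Proposition~\ref{residue}). We then construct such pairs on a curve (Lemma~\ref{pairs}). By varying them we find a single syzygy which divides the whole last row (Lemma~\ref{single}), and this is what is needed for arbitrary modules (Proposition~\ref{modules}).

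\begin{prop}\label{product}
Suppose that $\Sigma$ is short and that $(U_1,W_1)$, $(U_2,W_2)$ are complementary. Put $R_j=S/I(U_j,W_j)$, and let $J_j\subset H^n$ be the image of $\Tor^S_{>0}(R_j,\Bbbk)$. Then the product
$$\Tor^S_{c_1}(R_1,\Bbbk)\tensor\Tor^S_{c_2}(R_2,\Bbbk)\rightarrow H^{2n}_e$$
is surjective. Moreover $J_1J_2=H^{2n}$ and $J_1^2=J_2^2=0$.
\end{prop}

\begin{proof}
Let $F^1$, $F^2$ and $G$ be the minimal resolutions of $R_1$, $R_2$ and $R$ over $S$. The complex $F=F^1\tensor_SF^2$ has length $e$, as does $G$. The surjection $R_1\tensor_SR_2\rightarrow R$ lifts to a map $\varphi:F\rightarrow G$, and $\varphi_e\tensor\Bbbk$ is, up to sign, the product in the statement. Dualizing into $S$ gives
$$\psi:\Ext^e_S(R,S)=H^e(G^*)\rightarrow H^e(F^*).$$

Localize at the point $z$ of Lemma~\ref{det}. Since $N_1\cap N_2=0$, the local generators of the two determinantal ideals together form part of a regular system of parameters. They generate a prime ideal of height $e$ contained in $I_z$, and so they generate $I_z$. Each $F^j_z$ is homotopy equivalent to the Koszul complex on the corresponding $c_j$ generators. Hence $F_z$ is a resolution of $R_z$, and $\psi_z$ is an isomorphism. But $\Ext^e_S(R,S)$ is a twist of the canonical module of the Cohen-Macaulay domain $R$, so it is torsion free over $R$. Therefore $\psi$ is injective.

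Now consider degree $-e-2n$. The modules $G^*_{e-1}$ and $F^*_{e-1}$ vanish in this degree, and $G_e^*$ and $F_e^*$ vanish in all lower degrees. So in this degree $\psi$ is the map
$$(H^{2n}_e)^*\rightarrow\left(\Tor^S_{c_1}(R_1,\Bbbk)\tensor\Tor^S_{c_2}(R_2,\Bbbk)\right)^*$$
dual to the product. This proves the first assertion.

Contractions commute with the maps $K(R_j)\rightarrow K(R)$, so they preserve $J_1$ and $J_2$. Being derivations, they preserve $J_1J_2$. As $J_1J_2$ contains $H^{2n}_e$, it equals $H^{2n}$ by Lemma~\ref{corner}. Finally $J_j^2=0$, because the Betti table of $R_j$ has nothing in row $2n$.
\end{proof}

\begin{prop}\label{residue}
Suppose that $\Sigma$ is short and that some bigraded subspace $J_1\subset H^n$ satisfies $J_1^2=0$ and $J_1H^n=H^{2n}$. Then formula (\ref{formula}) holds.
\end{prop}

\begin{proof}
Give the algebra $H$ an additional grading, by \emph{weight}, with
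$$H_{(0)}=\Bbbk,\qquad H_{(1)}=H^n\oplus\cdots\oplus H^{2n-1},\qquad H_{(2)}=H^{2n}.$$
The ideal $J=J_1\oplus H^{2n}$ is generated in weight one, and $J^2=0$. Say that a graded $H$-module has type $a$ if it is generated in weight $a$ and killed by $J$.

Let $M$ have type $a$, and let $\Omega$ be the kernel of $H\tensor M_{(a)}\rightarrow M$. Then $\Omega$ contains $J\tensor M_{(a)}$, which has type $a+1$. The quotient is concentrated in weight $a+1$, so it also has type $a+1$. By induction on $i$, it follows that $\Tor_i^H(M,\Bbbk)$ is concentrated in weight $a+i$.

Apply this to $M=\Bbbk$, and let $h_1(s,t)$ and $h_2(s,t)$ be the Hilbert series of $H_{(1)}$ and $H_{(2)}$. Recording weight by a variable $y$ and taking the Euler characteristic of the minimal resolution, we find
$$(1+yh_1+y^2h_2)\sum_i(-y)^i\tau_i=1.$$
Setting $y=-t$ gives $\sum t^i\tau_i=1/\Delta(s,t)$, and Proposition~\ref{formal} completes the proof.
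\end{proof}

In the next two lemmas $X=C$ is a curve of genus $g\geq1$ and $d=\deg L\geq 3g+2k+1$. By Theorem~\ref{enp}, $\Sigma$ is short, $d=e+g+2n-1$, and $e\geq 2g$. We use additive notation for line bundles on $C$.

\begin{lemma}\label{pairs}
Let $T_1$, $T_2$ be disjoint effective divisors on $C$ whose degrees add up to $e-2g$. Then there are complementary matrices $(U_j,W_j)$ with $c_j=e-g-\deg T_j$ such that all entries of the $j$-th matrix lie in $H^0(L-T_j)$.
\end{lemma}

\begin{proof}
Choose general effective divisors $D$, $E_1$, $E_2$ of degrees $n$, $g$, $g$. Put
$$A_j=\O_C(D+E_j),\qquad U_j=H^0(A_j),\qquad W_j=H^0(L-A_j-T_j).$$
As $h^0(E_j)=1$ and $h^1(E_j)=0$, we have $\dim U_j=n+1$, and $D$ imposes independent conditions on $U_j$. The line bundle $L-A_j-T_j-D$ has degree $g-1+c_j$, where $c_j\geq g$. It is general because $E_j$ is, and so it is nonspecial. Hence $\dim W_j=n+c_j$, and $D$ imposes independent conditions on $W_j$.

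The conormal spaces are $N_j=H^0(L-2D-E_j-T_j)$. Thus
$$N_1\cap N_2=H^0(L-2D-E_1-E_2-T_1-T_2).$$
This is the space of sections of a general line bundle of degree $g-1$, so it is zero. Also $c_1+c_2=2(e-g)-(e-2g)=e$.
\end{proof}

\begin{lemma}\label{single}
If $d\geq 13g+4k+3$, then there are an odd integer $p$ and a class $x\in H^n_p$ such that $xH^n=H^{2n}$.
\end{lemma}

\begin{proof}
The hypothesis says that $e\geq 12g+2n$. Put $m_0=e-3g+1$, and choose $b\in\{\lfloor m_0/2\rfloor,\lfloor m_0/2\rfloor+1\}$ so that $p=g+b$ is odd. By Theorem~\ref{enp}(3), $H^{2n}_{e-i}=0$ for $i\geq g$. Fix $0\leq i\leq g-1$ and put $m=e-2g-i\geq m_0$. We claim that for every nonzero linear form $\alpha$ on $H^{2n}_{e-i}$, the pairing
$$H^n_p\times H^n_{e-i-p}\rightarrow\Bbbk,\qquad (x,w)\mapsto\alpha(xw)$$
has rank at least $\binom{m}{b}$.

By Lemma~\ref{corner}, for a general divisor $B=v_1+\cdots+v_i$ the operator $\iota_B=\iota_{v_1}\cdots\iota_{v_i}$ satisfies $\alpha\iota_B\neq0$ on $H^{2n}_e$. Choose a set $Q$ of $m$ points of $C$ outside $B$. For each subset $\sigma\subset Q$ with $b$ elements, apply Lemma~\ref{pairs} to
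$$T_1=B+(Q\setminus\sigma),\qquad T_2=\sigma.$$
Here $c_1=p$ and $c_2=e-p$. Proposition~\ref{product} gives classes $x_\sigma\in H^n_p$ and $w_\sigma\in H^n_{e-p}$, coming from the first and the second matrix respectively, with $\alpha\iota_B(x_\sigma w_\sigma)\neq0$.

For $v\in C$, let $R_v$ be the coordinate ring of the $k$-th secant variety to $C$ embedded by $L-v$. It is a quotient of $S_v=\Sym H^0(L-v)$ and a subring of $R$. If a matrix has all of its entries in $H^0(L-v)$, then its Eagon-Northcott complex is defined over $S_v$. Its syzygies therefore lie in the image of the algebra homomorphism
$$\Tor^{S_v}(R_v,\Bbbk)\rightarrow H.$$
This image is killed by $\iota_v$. It is also zero in homological degree $e$, since $R_v$ is Cohen-Macaulay of codimension $e-1$ by Theorem~\ref{enp}.

Taking $v\in B$, we get $\iota_B(x_\sigma w_{\sigma'})=\pm x_\sigma\,\iota_Bw_{\sigma'}$ for all $\sigma,\sigma'$. Taking $v\in\sigma'\setminus\sigma$, we get $x_\sigma w_{\sigma'}=0$ for $\sigma\neq\sigma'$. So the matrix with entries $\alpha(x_\sigma\,\iota_Bw_{\sigma'})$ is diagonal and invertible, which proves the claim.

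We now compare dimensions. Using $m_0+1\leq e\leq2^{e/6+3}$, we have
$$\binom{m}{b}\geq\binom{m_0}{b}\geq\frac{2^{m_0-1}}{m_0+1}\geq2^{5e/6-3g-3}.$$
On the other hand $\binom{e}{i}\leq4^i(5/4)^e\leq2^{2g-2+e/3}$. By Lemma~\ref{corner} and Theorem~\ref{enp}(2),
$$\dim H^{2n}_{e-i}\leq\binom{e}{i}\binom{g+n-1}{n}\leq2^{e/3+3g+n-3}.$$
Since $e\geq12g+2n$, this gives $\dim H^{2n}_{e-i}\leq\binom{m}{b}$.

By the claim, the variety of pairs $(x,[\alpha])$ with $\alpha(xH^n_{e-i-p})=0$ has dimension at most
$$\dim H^n_p-\binom{m}{b}+\dim H^{2n}_{e-i}-1<\dim H^n_p.$$
Hence a general $x\in H^n_p$ satisfies $xH^n_{e-i-p}=H^{2n}_{e-i}$ for each of the finitely many $i$.
\end{proof}

\begin{prop}\label{modules}
Suppose that $\Sigma$ is short and that $xH^n=H^{2n}\neq0$ for some $x\in H^n_p$ with $p$ odd. Then $\Delta(1,t)P^R_M(1,t)$ is a polynomial for every finitely generated graded $R$-module $M$.
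\end{prop}

\begin{proof}
We set $s=1$ throughout. Since $x^2=0$, Proposition~\ref{residue} applies with $J_1=\Bbbk x$ and gives $P^{\oR}_{\Bbbk}=(1+t)^e/\Delta$. A high syzygy of $M$ is zero or maximal Cohen-Macaulay, and such a module has the same Betti numbers as its reduction to $\oR$. It therefore suffices to treat finitely generated $\oR$-modules. Let $\m$ be the maximal ideal of $\oR$.

Represent $x$ by a cycle $\xi\in K^n$. Let $\T=K[\zeta]$, where $\zeta$ is a variable of homological degree $p+1$ and $\partial\zeta=\xi$. This is a minimal complex of free $\oR$-modules with $H_0(\T)=\Bbbk$. Its differential is $\partial_K+\xi\theta$, where $\theta=d/d\zeta$. It has the following two properties.

(a) \emph{Every class in $H_{>0}(\T)$ is represented in $\m^n\T$.} Write a cycle of positive homological degree as $\sum a^q$ with $a^q\in K^q[\zeta]$. Then $\partial_Ka^0=0$, so $a^0=\lambda\zeta^j$ with $\lambda\in\Bbbk$ and $j\geq1$. The component of the cycle condition in $K^n[\zeta]$ reads
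$$\partial_Ka^{n-1}+\lambda j\,\xi\zeta^{j-1}=0.$$
Since $x\neq0$, this forces $\lambda=0$. If the first nonzero component is $a^q$ with $0<q<n$, then $a^q=\partial_Ka'$ for some $a'\in K^{q-1}[\zeta]$, because $H^q=0$. Subtracting $\partial a'$ increases $q$, as $n\geq2$. Repeating this proves (a).

(b) $\m^{2n}\T\subset\partial(\m^n\T)$. By hypothesis, any element of $K^{2n}$ has the form $\xi w+\partial_Kw'$, with $w\in K^n$ a cycle and $w'\in K^{2n-1}$. As $\xi w'\in K^{3n-1}=0$, its product with $\zeta^j$ is the boundary of $w\zeta^{j+1}/(j+1)+w'\zeta^j$.

We now use Golod's construction (\cite{golod}, \cite[\S5.2]{avramov}). Fix a homogeneous basis of $Y=H_{>0}(\T)$, and write $\bar a=(-1)^{|a|+1}a$. By (a), (b) and induction on $l$, we can choose elements $\mu(y_1,\ldots,y_l)\in\m^n\T$, for all sequences of basis vectors, such that $\mu(y)$ is a cycle representing $y$ and
$$\partial\mu(y_1,\ldots,y_l)=\sum_{j=1}^{l-1}\overline{\mu(y_1,\ldots,y_j)}\,\mu(y_{j+1},\ldots,y_l).$$
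Let $Y'$ be $Y$ with its degrees raised by one. On $\F=\T\tensor\bigoplus_{l\geq0}Y'^{\tensor l}$ define a differential by
$$\partial(a\tensor y_1\cdots y_l)=\partial a\tensor y_1\cdots y_l+(-1)^{|a|}\sum_{j=1}^{l}a\,\mu(y_1,\ldots,y_j)\tensor y_{j+1}\cdots y_l.$$
There is an exact sequence of complexes, split in each degree,
\begin{equation}\label{golodseq}
\ses{\T}{\F}{\F\tensor Y'},
\end{equation}
whose connecting homomorphism sends $1\tensor y$ to $y$. By induction on the degree, $\F$ is a resolution of $\Bbbk$, and it is minimal. Writing $Y(t)$ for the Hilbert series of $Y$ and counting ranks, we obtain
\begin{equation}\label{denom}
(1-t^{p+1})(1-tY(t))=(1+t)^e/P^{\oR}_{\Bbbk}=\Delta.
\end{equation}

Let $M$ be a finitely generated $\oR$-module. Put $E=H(M\tensor\T)$, and let $E'$ be the kernel of $E\rightarrow H(M\tensor\F)=\Tor^{\oR}(M,\Bbbk)$. The long exact sequence of (\ref{golodseq}) gives
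\begin{equation}\label{numer}
(1-tY(t))\,P^{\oR}_M=E(t)-(1+t)E'(t).
\end{equation}
The chain map $\theta:\T\rightarrow\T$ has degree $-p-1$ and is surjective with kernel $K$. So it acts on $E$ with finite dimensional kernel.

This action preserves $E'$. Indeed, the composite $\T_{p+1}\stackrel{\theta}{\rightarrow}\T_0\rightarrow\Bbbk$ extends to $\F_{p+1}$. The extension is a cocycle, since $\F$ is minimal, and so it lifts to a chain map $\chi:\F\rightarrow\F$ of degree $-p-1$. The maps $\chi|_{\T}$ and $\theta$ from $\T$ to $\F$ agree after composition with the quasi-isomorphism $\F\rightarrow\Bbbk$. They are therefore homotopic, and $\theta E'\subset E'$.

Thus $\theta$ is injective on $E$ and on $E'$ in large degrees. Along each residue class modulo $p+1$, the dimensions of their graded pieces are eventually nonincreasing, and hence eventually constant. So $(1-t^{p+1})E(t)$ and $(1-t^{p+1})E'(t)$ are polynomials. By (\ref{denom}) and (\ref{numer}), so is $\Delta P^{\oR}_M$.
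\end{proof}

\begin{thm}\label{forcurves}
Let $C\subset\P^r$ be a linearly normal smooth curve of genus $g\geq1$ and degree $d\geq3g+2k+1$, with $k\geq1$. Let $R$ be the homogeneous coordinate ring of $\Sigma_k$. Then:
\begin{enumerate}
\item Row $2k+2$ of the algebra $\Tor^S(R,\Bbbk)$ is spanned by products of two elements of row $k+1$. In particular $R$ is not Golod.
\item The Poincar\'e series of $\Bbbk$ over $R$ is given by (\ref{formula}).
\item If $d\geq13g+4k+3$, then $\Delta(1,t)P^R_M(1,t)$ is a polynomial for every finitely generated graded $R$-module $M$.
\end{enumerate}
\end{thm}

\begin{proof}
The variety $\Sigma$ is short and $H^{2n}\neq0$, by Theorem~\ref{enp}. Lemma~\ref{pairs} provides complementary matrices, so Propositions~\ref{product} and~\ref{residue} give (1) and (2). Part (3) is Lemma~\ref{single} together with Proposition~\ref{modules}.
\end{proof}

\begin{thm}\label{forsurfaces}
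Let $X$ be a smooth projective rational surface not isomorphic to $\P^2$, and let $k\geq1$. If $L$ is sufficiently positive, then conclusions (1) and (2) of Theorem~\ref{forcurves} hold for $\Sigma_k(X)$.
\end{thm}

\begin{proof}
We use the following case of \cite[Theorem A]{clps}. If $X$ is a smooth surface with $H^1(\O_X)=H^2(\O_X)=0$ and $L$ is sufficiently positive, then $\Sigma$ is arithmetically Cohen-Macaulay with rational singularities. It is resolved by the secant bundle $\widetilde{\Sigma}$, a $\P^{n-1}$-bundle over the Hilbert scheme $X^{[n]}$. The fibers map to linear spaces, so
$$H^{3n-1}(\Sigma,\O(-l))=H^{3n-1}(\widetilde{\Sigma},\O(-l))=0\qquad\text{for } l<n.$$
As $\dim R=3n$, the regularity of $R$ is at most $2n$, and $\Sigma$ is short. For $l=n$ this group is dual to $H^0(X^{[n]},\omega_{X^{[n]}}\tensor\det L^{[n]})$, where $L^{[n]}$ is the tautological bundle. The latter contains $\wedge^nH^0(\omega_X\tensor L)\neq0$, so $H^{2n}\neq0$.

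It remains to find complementary matrices. There is a birational morphism from $X$ to a Hirzebruch surface, and so a ruling $f:X\rightarrow\P^1$. Let $A_1$ be the pullback of a very ample class which has degree one on the fibers and sufficiently large self-intersection, and let $A_2=f^*\O(n)$. General sections $u_j\in H^0(A_j)$ cut out a reduced set $D$ of $n$ points, lying in distinct fibers. This set imposes independent conditions on both $H^0(A_j)$. Choose $U_j\subset H^0(A_j)$ of dimension $n+1$, containing $u_j$, on which it still does so.

Since $D$ is a complete intersection, there is an exact sequence
$$\ses{A_1^{-1}\tensor A_2^{-1}}{(\I_D\tensor A_1^{-1})\oplus(\I_D\tensor A_2^{-1})}{\I_D^2}.$$
For sufficiently positive $L$ it shows that
$$H^0(\I_D^2\tensor L)=u_1H^0(\I_D\tensor L\tensor A_1^{-1})+u_2H^0(\I_D\tensor L\tensor A_2^{-1}).$$
Moreover this space has dimension $r+1-3n=e$, the first summand $N_1$ is nonzero and proper, and $D$ imposes independent conditions on each $H^0(L\tensor A_j^{-1})$. Take $W_1=H^0(L\tensor A_1^{-1})$. Choose $W_2'\subset H^0(\I_D\tensor L\tensor A_2^{-1})$ so that $u_2W_2'$ is a complement to $N_1$, and obtain $W_2$ by adding to $W_2'$ any $n$ sections which are independent on $D$. The two matrices are complementary, and Propositions~\ref{product} and~\ref{residue} apply.
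\end{proof}

\begin{remark}
The first secant variety to a curve of genus $2$ and degree $9$ in $\P^7$ has $\beta_{1,2}=12$, $\beta_{2,2}=16$, $\beta_{3,3}=\beta_{3,4}=4$ and $\beta_{4,4}=3$ (see \cite{li}). In this case
$$P^R_{\Bbbk}(1,t)=\frac{(1+t)^8}{1-12t^2-16t^3-4t^4+4t^5+3t^6}.$$
\end{remark}

\begin{remark}\label{limits}
The bound $3g+2k+1$ is sharp for $g=1$. In degree $2k+3$ the secant variety is a hypersurface, and its equation lies in row $2k+2$ without being a product. For $g\geq2$ we have not determined the products when $2g+2k+1\leq d\leq3g+2k$, although Proposition~\ref{formal} still reduces the Poincar\'e series to them. The bound $13g+4k+3$ comes from rough estimates and is surely not optimal. The proof of Theorem~\ref{forsurfaces} needs a ruling, and we do not know whether its conclusion holds for $\P^2$ for all $k$.
\end{remark}

\section{Acknowledgments}

Several ideas used here come from earlier work. The determinantal varieties containing a secant variety go back to \cite{eks}, and for elliptic curves they are central to \cite{vBH} and \cite{fisher}. Whether Koszul homology is generated by its linear strand was asked by Avramov for Koszul algebras; see \cite{ckr}. The hypotheses of Propositions~\ref{residue} and~\ref{modules} are modeled on the Conca generators of \cite{conca}, \cite{ais}, and related conditions on Koszul homology are studied in \cite{croll}. Steps (a) and (b) in the proof of Proposition~\ref{modules} adapt an argument of Rossi and \c{S}ega \cite{rs}. The end of that proof is in effect a special case of Avramov's rationality theorem for generalized Golod rings \cite{avgolod}.

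\end{document}
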